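\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\newcommand\Z{{\mathbf Z}}
\newcommand\Ft{{\mathbf F}_2}
\newcommand\C{{\mathcal C}}
\newcommand\from{\colon}
\newcommand\wt{\widetilde}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title{Homogeneous graphs of groups,\\ with and without Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We strengthen the Homogeneous Theorem of Mosher, Sageev and Whyte
\cite{MSW00,MSW03}, and we show that its conclusion fails for general
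vertex groups. Call a finite graph of finitely generated groups
\emph{homogeneous} if each edge group has finite index in the adjacent
vertex groups, and \emph{bushy} if its Bass-Serre tree has infinitely many
ends. For a quasi-isometry class $\C$ of finitely generated groups, write
$\Gamma(\C)$ for the class of fundamental groups of bushy homogeneous
graphs of groups with vertex groups in $\C$. The Homogeneous Theorem states
that $\Gamma(\C)$ is closed under quasi-isometry when $\C$ consists of
coarse $\PD(n)$ groups in the sense of \cite{KK}.

A vertex group $H$ of a group $G\in\Gamma(\C)$ is \emph{commensurated},
that is, commensurable to all of its conjugates, and the quotient graph
$G/H$ is quasi-isometric to the Bass-Serre tree. Our first theorem is about
commensurated subgroups in general. It requires only finite generation of
$G$, and it replaces duality in $H$ by a single cohomology class. Following
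Margolis \cite{Mar18}, call $H$ a \emph{coarse $n$-manifold group} if it
has type $\FP_n$ over $\Ft$ and some nonzero class in $H^n(H;\Ft H)$ has a
finite $H$-orbit. Every coarse $\PD(n)$ group is an example.

\begin{theorem}[Fiber Rigidity Theorem]
\label{ThmFiber}
Let $G$ be a finitely generated group and $H$ a commensurated coarse
$n$-manifold subgroup such that $G/H$ has at least three ends. Let
$\phi\from G'\to G$ be a quasi-isometry from a finitely generated group.
Then $G'$ has a finitely generated commensurated subgroup $H'$ such that
$\phi(\gamma H')$ and $\phi(\gamma)H$ are at uniformly bounded Hausdorff
distance for all $\gamma\in G'$. Moreover $H'$ is quasi-isometric to $H$,
and $G'/H'$ is quasi-isometric to $G/H$.
\end{theorem}

\begin{corollary}
\label{CorHomogeneous}
If $\C$ is the quasi-isometry class of a coarse $n$-manifold group, then
$\Gamma(\C)$ is closed under quasi-isometry.
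\end{corollary}

\begin{corollary}
\label{CorCyclic}
Among finitely generated groups, having an infinite cyclic normal subgroup
whose quotient has infinitely many ends is a quasi-isometry invariant.
\end{corollary}

These statements compare with earlier work as follows. Papasoglu gave a
second proof of the Homogeneous Theorem \cite{Pap}, and Vavrichek studied
commensurators of two-ended subgroups of finitely presented groups
\cite{Vav}. The strongest result known to us is due to Margolis
\cite{Mar21}. He proves Theorem~\ref{ThmFiber} when $H$ is coarse $\PD(n)$
and $G$ has type $\FP_{n+1}$, and Corollary~\ref{CorCyclic} for finitely
presented groups.

Removing the hypothesis on $G$ admits all finitely generated quotients with
infinitely many ends, such as $\Z*(\Z/2\wr\Z)$. Weakening the hypothesis on
$H$ admits every group acting properly and cocompactly on a contractible,
gallery-connected $n$-dimensional pseudomanifold, since the top compactly
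supported cohomology of such a complex is $\Ft$. For instance, the
right-angled Coxeter group of a flag triangulation of the torus is a coarse
$3$-manifold group. It is not coarse $\PD$, because it also has
$H^2(H;\Ft H)\ne0$ \cite[Chapter 8]{Davis}.

One would like to have no hypothesis on the vertex groups at all. The two
factors of a product of trees can be exchanged, so we should allow passage
to finite index.

\begin{problem}
\label{Prob}
Let $\C$ be arbitrary. Does every finitely generated group quasi-isometric
to a member of $\Gamma(\C)$ have a finite index subgroup in $\Gamma(\C)$?
\end{problem}

This is the bushy case of a question in \cite{Mar21}, where a positive
answer is given for groups quasi-isometric to a product of two nonabelian
free groups. The general question there has a negative answer, as
irreducible lattices in $\mathrm{PSL}_2(\mathbf R)^2$ show, and Nguyen
\cite{Ng} recently found failures of rigidity for free-by-cyclic groups. In
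neither case is the quotient a bushy tree. We answer Problem~\ref{Prob}
negatively, in two ways.

\begin{theorem}
\label{ThmEnds}
Let $\C$ be any quasi-isometry class of groups with infinitely many ends,
for example that of the nonabelian free groups. There are $G\in\Gamma(\C)$
and a group $G'$ quasi-isometric to $G$ such that no finite index subgroup
of $G'$ is the fundamental group of a bushy homogeneous graph of finitely
generated groups.
\end{theorem}

So if the groups in $\C$ are not one-ended, then $\Gamma(\C)$ is closed
under quasi-isometry exactly when they are finite or two-ended. In our
second example every trace of a splitting disappears. Recall that a group
has \emph{type $F$} if it has a finite classifying space, and
\emph{property FA} if each of its actions on a tree without inversions
fixes a vertex.

\begin{theorem}
\label{ThmFA}
There is a bushy homogeneous graph of groups of type $F$ whose fundamental
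group is quasi-isometric to a group that has property FA and no proper
subgroup of finite index.
\end{theorem}

\paragraph{Remark} The proof of Theorem~\ref{ThmFiber} uses no duality. It
reworks, at the level of chains, the idea from \cite{FM,MSW03} that
branching of the base pins down the fibers. The use of infinite cycles to
detect fibers goes back to Whyte (see \cite{Mosher}), and
Lemma~\ref{LemTie} is close in spirit to Kleiner's mobility sets, as used
in \cite{Mar18}. The subgroup $H'$ comes from the quasi-edges of
\cite{MSW03}, and is a coarse stabilizer in the sense of \cite{Mar22}. The
counterexamples use two different groups with one Cayley graph, as in
\cite{Dyubina}, and obstruct virtual properties by inserting a lattice that
is not residually finite, as in \cite{Huang}.

\paragraph{Remark} We do not characterize the one-ended classes $\C$ for
which $\Gamma(\C)$ is closed. We also do not know whether, for free vertex
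groups, the group $G$ in Theorem~\ref{ThmEnds} can be taken to be a
semidirect product of two finitely generated free groups.

\section*{Commensurated subgroups and trees: a review}

Let $G$ be a finitely generated group with a word metric, and let $H$ be
commensurated. The \emph{quotient graph} $B=G/H$ has the left cosets of $H$
as vertices, with $gH$ adjacent to $gsH$ for all $g\in G$ and all
generators $s$. It is connected and locally finite, and $G$ is transitive
on its vertices. Let $p\from G\to B$ be the projection, and call the left
cosets \emph{fibers}. Choose $\kappa\ge1$ so that each of the finitely many
fibers adjacent to $H$ comes within $\kappa$ of the identity. Translating,
we get
\begin{equation}
\label{EqBundle}
d_B(px,b)\le d\bigl(x,p^{-1}(b)\bigr)\le\kappa\, d_B(px,b)
\qquad(x\in G,\ b\in B).
\end{equation}

By Bass-Serre theory, $G\in\Gamma(\C)$ if and only if $G$ acts cocompactly
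on a locally finite bushy tree with vertex stabilizers in $\C$. We will use
\cite[Theorem 1]{MSW03}: a cobounded quasi-action on a bushy tree of
bounded valence is quasiconjugate to an action on another such tree.

We also need three elementary facts \cite{Serre}. Actions on trees have no
inversions, and a subgroup is \emph{elliptic} if it fixes a vertex.
\begin{itemize}
\item[(T1)] A finitely generated group acting on a tree is elliptic or
contains a hyperbolic element. In the latter case the union of the axes is
the unique minimal invariant subtree. The action on this subtree is
cocompact, and commensurable subgroups have the same minimal subtree.
\item[(T2)] Finitely many pairwise commuting elliptic subgroups have a
common fixed vertex.
\item[(T3)] Let $S$ be a locally finite bushy tree without leaves. An
automorphism commuting with a cocompact group of automorphisms is trivial.
Indeed, it has bounded displacement, so it fixes every end. It then fixes
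the median of three ends, and every ray from that vertex.
\end{itemize}

\section*{Coarse cycles}

Write $N_r(A)$ for the closed $r$-neighborhood of $A$. An
\emph{$L$-quasi-isometry} is one whose multiplicative, additive and density
constants are all at most $L$.

A \emph{$k$-chain} in a subset of $G$ is a formal, possibly infinite, sum
over $\Ft$ of ordered $(k+1)$-tuples of uniformly bounded diameter. It has
\emph{scale} $\le r$ if all its tuples have diameter $\le r$. Its
\emph{support} $|z|$ is the set of entries of its tuples, and it \emph{lies
over} $Y\subset B$ if $p|z|\subset Y$. Balls in $G$ are finite, so the
usual boundary operator $\partial$ is defined on chains, and
quasi-isometries push chains forward.

Suppose $z$ is a cycle of scale $\le r$ and $f\from|z|\to G$ moves points
at most $D$. Then $z+f_*z$ is the boundary of the \emph{prism}
$$\sum_{(x_0,\dots,x_k)\in z}\ \sum_{i=0}^k
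(x_0,\dots,x_i,fx_i,\dots,fx_k),$$
which has scale $\le r+2D$ and support in $|z|\cup f|z|$.

The next lemma contains all that we use about $H$. The metric on $H$ is the
one restricted from $G$.

\begin{lemma}
\label{LemManifold}
Let $H$ be a coarse $n$-manifold group. There are a constant $r_0$ and a
linear functional $\omega$ on the $n$-cycles of $H$, vanishing on
boundaries, with the following properties.
\begin{itemize}
\item[(a)] For each $r$ there is $r'$ such that every $n$-cycle in $H$ of
scale $\le r$ differs from one of scale $\le r_0$ by the boundary of a
chain in $H$ of scale $\le r'$.
\item[(b)] Some $n$-cycle $\zeta_0$ in $H$ has $\omega(\zeta_0)=1$.
\item[(c)] For each $r$ there is $\rho$ such that if $\zeta$ has scale
$\le r$ and $\omega(\zeta)=1$, then $H\subset N_\rho(|\zeta|)$.
\end{itemize}
\end{lemma}

\begin{proof}
The finite chains in $H$ form the standard free resolution $C_*$ of $\Ft$.
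Let $Q_*$ be a free resolution with $Q_0,\dots,Q_n$ finitely generated.
Choose equivariant chain maps $\alpha\from C_*\to Q_*$ and
$\beta\from Q_*\to C_*$, and an equivariant homotopy $h$ with
$1+\beta\alpha=\partial h+h\partial$. Let $r_0$ bound the scales of the
$\beta$-images of a basis of $Q_n$.

In each dimension there are only finitely many orbits of tuples $\tau$ of
diameter $\le r$. So in dimensions $\le n$, the chains $\beta\alpha(\tau)$
and $h(\tau)$ are supported within a distance of $\tau$ that depends only
on $r$. Both operators therefore extend to infinite chains. For an
$n$-cycle $\zeta$ we get $\zeta+\beta\alpha\zeta=\partial h\zeta$, and
$\beta\alpha\zeta$ has scale $\le r_0$. This proves (a).

Record an element of $\Hom_H(C_k,\Ft H)$ by the function on tuples giving
the coefficient of $1\in H$. The functions that arise are those which, for
each $r$, are nonzero on only finitely many tuples of diameter $\le r$.
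They can be evaluated on infinite chains, and $H$ acts on them by
translation. Let $\omega$ be a cocycle representing a nonzero class fixed
by a finite index subgroup $H_0$. It vanishes on boundaries, and its value
on a cycle depends only on its class, so this value is $H_0$-invariant. A
cycle of scale $\le r$ with $\omega(\zeta)=1$ must meet a certain finite
set depending only on $r$. By invariance it meets every $H_0$-translate of
that set, which gives (c).

Finally, $\omega\beta$ is a finitely supported function on the standard
$\Ft$-basis of $Q_n$, and it is not the coboundary of a finitely supported
function. So some linear functional on the finitely supported functions
kills the coboundaries and takes the value $1$ on $\omega\beta$. Such a
functional is a possibly infinite sum $\xi$ of basis elements of $Q_n$ with
$\partial\xi=0$. The cycle $\zeta_0=\beta\xi$ satisfies (b).
\end{proof}

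\section*{Cutting and tying}

Let $G$ and $H$ be as in Theorem~\ref{ThmFiber}, and let $o=p(1)$. Fix a
finite connected set $K\subset B$ containing $o$, such that the components
$U_1,\dots,U_m$ of $B-K$ are all infinite and $m\ge3$. We will show that
$(n+1)$-cycles in $G$ can always be cut apart across $K$, whereas a certain
cycle cannot be cut apart along a fiber.

\begin{lemma}
\label{LemPush}
For each $r$ there is $r'$ such that every $n$-cycle of scale $\le r$ lying
over $N_r(K)$ bounds, for each $i$, a chain of scale $\le r'$ lying over
$N_r(K)\cup U_i$.
\end{lemma}

\begin{proof}
Fix an embedded ray $b_0,b_1,\dots$ in $U_i$. Move the cycle into the fiber
over $b_0$ by a nearest point map, and reduce its scale to $r_0$ inside
that fiber by Lemma~\ref{LemManifold}(a). Move the result into the fiber
over $b_1$, reduce its scale to $r_0$ again, and continue. By
\eqref{EqBundle} and the prism construction, each step changes the cycle by
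the boundary of a chain whose scale is bounded in terms of $r$ alone. The
first of these chains lies over $N_r(K)\cup\{b_0\}$, and the later ones lie
over the sets $\{b_{j-1},b_j\}$. Their sum is therefore well defined, and
its boundary telescopes to the given cycle.
\end{proof}

For a chain $w$, let $w^i$ be the sum of those of its tuples whose first
entry lies over $U_i$. A tuple of diameter $\le r$ lies either over
$N_r(K)$ or over a single $U_j$. Hence, for $w$ of scale $\le r$,
\begin{equation}
\label{EqSlice}
\partial(w^i)+(\partial w)^i\quad\text{lies over}\quad N_r(K).
\end{equation}

\begin{lemma}[Cutting Lemma]
\label{LemCut}
For each $r$ there is $r'$ with the following property. Given $i\ne j$,
every $(n+1)$-cycle $z$ of scale $\le r$ is a sum $z_i+z_j$ of cycles of
scale $\le r'$, where $p|z_i|$ misses $U_i-N_r(K)$ and $p|z_j|$ misses
$U_j-N_r(K)$.
\end{lemma}

\begin{proof}
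By \eqref{EqSlice}, the $n$-cycle $\partial(z^i)$ lies over $N_r(K)$. Pick
a third index $l$. By Lemma~\ref{LemPush} we have
$\partial(z^i)=\partial\eta$ for a chain $\eta$ of controlled scale lying
over $N_r(K)\cup U_l$. Put $z_j=z^i+\eta$ and $z_i=(z+z^i)+\eta$. The first
lies over $N_r(K)\cup U_i\cup U_l$, and the second over
$N_r(K)\cup(B-U_i)$.
\end{proof}

\begin{lemma}[Tying Lemma]
\label{LemTie}
There is an $(n+1)$-cycle $z_0$ in $G$ with the following property. For
each $r$ there is $\rho$ such that if $z_0$ is homologous to a sum of two
cycles of scale $\le r$, then one of the two contains $H$ in the
$\rho$-neighborhood of its support.
\end{lemma}

\begin{proof}
Let $\pi\from G\to H$ be a nearest point map. By \eqref{EqBundle} it moves
points over $N_r(K)$ by at most $D_r=\kappa(r+\diam K)$, so it pushes
forward any chain lying over a bounded set. By \eqref{EqSlice} we can
define a linear functional on $(n+1)$-cycles by
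$$c(z)=\omega\bigl(\pi_*\partial(z^1)\bigr).$$

This functional vanishes on boundaries. If $z=\partial w$, then
$z^1=\partial(w^1)+u$ with $u$ lying over a bounded set, and so
$c(z)=\omega(\partial\pi_*u)=0$.

By Lemma~\ref{LemPush}, the cycle $\zeta_0$ bounds chains $\eta_1,\eta_2$,
where $\eta_i$ lies over the union of $U_i$ and a bounded set. Put
$z_0=\eta_1+\eta_2$. Then $z_0^1=\eta_1+u$ with $u$ lying over a bounded
set, so $c(z_0)=\omega(\zeta_0+\partial\pi_*u)=1$.

If $z_0$ is homologous to a sum of two cycles of scale $\le r$, then one of
them, say $z$, has $c(z)=1$. The cycle $\pi_*\partial(z^1)$ has scale
$\le r+2D_r$ and is supported in $N_{D_r}(|z|)$. Now apply
Lemma~\ref{LemManifold}(c) to it.
\end{proof}

\section*{Fiber rigidity: proof of Theorem \protect\ref{ThmFiber}}

The two lemmas combine to control the image of a fiber.

\begin{proposition}
\label{PropFibers}
For each $L$ there is $D$ such that if $f\from G\to G$ is an
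$L$-quasi-isometry and $px=py$, then $d_B(pfx,pfy)\le D$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $L$ and the data fixed above.

\textbf{Step 1.} \emph{There is $R$ such that, whenever $px=py$, the
vertices $pfx$ and $pfy$ do not lie in distinct components $U_i,U_j$ with
both at distance $>R$ from $K$.}

Suppose that they do. Precomposing $f$ with a translation, we may assume
$x,y\in H$. Let $\bar f$ be a coarse inverse of $f$ with controlled
constants. The cycle $f_*z_0$ has scale at most some constant $r$. Write
$f_*z_0=z_i+z_j$ as in the Cutting Lemma. The cycles $\bar f_*z_i$ and
$\bar f_*z_j$ have controlled scale, and their sum $\bar f_*f_*z_0$ is
homologous to $z_0$ by a prism. By the Tying Lemma, one of them passes
within a constant distance of both $x$ and $y$. So one of $z_i,z_j$ passes
within a constant distance $\rho'$ of both $fx$ and $fy$. If $R>r+\rho'$,
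the projection of its support meets both $U_i-N_r(K)$ and $U_j-N_r(K)$,
contrary to the Cutting Lemma.

\textbf{Step 2.} Let $px=py$. Postcomposing $f$ with a translation, we may
assume $fx=1$. If $pfy\in K$ we are done, so suppose $pfy\in U_j$. Choose
$i\ne j$, and a point $u\in G$ of controlled length such that $pu$ lies in
$U_i$ at distance $>R+L$ from $K$. Choose $x'$ with $d(fx',u)\le L$. Then
$pfx'$ lies in $U_i$ at distance $>R$ from $K$, and $d(x,x')$ is bounded by
a constant.

By \eqref{EqBundle} there is a point $y'$ in the fiber of $x'$ with
$d(y,y')\le\kappa\, d(x,x')$. So $d(fy,fy')$ is at most a constant $D_1$.
If $pfy$ were at distance $>R+D_1$ from $K$, then $pfy'$ would lie in $U_j$
at distance $>R$ from $K$, and the pair $x',y'$ would contradict Step~1.
Thus $D=R+D_1+\diam K$ works.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{ThmFiber}]
We may assume $\phi(1)=1$. Put $q=p\phi$. Proposition~\ref{PropFibers} and
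\eqref{EqBundle} show that every $L$-quasi-isometry $f$ of $G$ satisfies
$$d_B(pfx,pfy)\le L\kappa\, d_B(px,py)+L+D.$$
So the quasi-action of $G'$ on $G$ determined by $\phi$ descends to a
cobounded quasi-action on $B$, with $\gamma\cdot q(\delta)$ uniformly close
to $q(\gamma\delta)$. In particular $G'$ acts on $\Ends(B)$. Let $O_i$ be
the set of ends of $U_i$, and define
$$H'=\{\gamma\in G' \mid \gamma O_i=O_i\text{ for all }i\}.$$
Since the quasi-action has uniform constants, there is $R_0$ such that for
every $\gamma$, two ends in the same component of $B-N_{R_0}(q\gamma)$
belong to the same set $\gamma O_i$. This has two consequences.

\begin{itemize}
\item[(i)] \emph{A subset of $G'$ with bounded $q$-image lies in finitely
many left cosets of $H'$.} For $\gamma$ in such a subset, each $\gamma O_i$
is a union of end sets of components of the complement of one fixed ball.
This leaves finitely many possibilities for $(\gamma O_1,\dots,\gamma
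O_m)$, which determines $\gamma H'$.

\item[(ii)] \emph{The set $q(H')$ is bounded.} Otherwise, for some
$\gamma\in H'$ the ball $N_{R_0}(q\gamma)$ misses $K$, and so lies in a
single $U_i$. Take two further indices $j,l$. The connected set
$K\cup U_j\cup U_l$ misses the ball. So $O_j\cup O_l$ lies in a single set
$\gamma O_s=O_s$, which is absurd.
\end{itemize}

For each $\gamma$ the set $q(H'\gamma)$ is bounded by (ii), so $H'\gamma$
lies in finitely many left cosets by (i). Hence $H'$ is commensurated. By
(ii) and the quasi-action, the sets $q(\gamma H')$ have uniformly bounded
diameter. So $q$ induces a coarsely Lipschitz, coarsely surjective map
$G'/H'\to B$. A bound on $d_B(q\gamma,q\delta)$ bounds
$d_B(o,q(\gamma^{-1}\delta))$, and then by (i) it bounds the distance from
$\gamma H'$ to $\delta H'$ in $G'/H'$. The induced map is thus a coarse
equivalence of connected graphs, and therefore a quasi-isometry.

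Applying \eqref{EqBundle} in both $G$ and $G'$, we conclude that
$\phi(\gamma H')$ and $\phi(\gamma)H$ are at uniformly bounded Hausdorff
distance. In particular $H'$ is coarsely equivalent to the finitely
generated group $H$. So $H'$ is coarsely connected, hence finitely
generated, and it is quasi-isometric to $H$.
\end{proof}

\begin{proof}[Proof of Corollary \protect\ref{CorHomogeneous}]
Being a coarse $n$-manifold group is a quasi-isometry invariant
\cite{Mar18}. So Theorem~\ref{ThmFiber} applies to any $G\in\Gamma(\C)$,
with $H$ a vertex group. The group $G'$ acts transitively on the graph
$G'/H'$, which is quasi-isometric to a bushy tree of bounded valence. By
\cite[Theorem 1]{MSW03}, this action is quasiconjugate to a cocompact
action on such a tree. Both graphs are locally finite, so the vertex
stabilizers of the tree are commensurable to $H'$. They therefore lie in
$\C$.
\end{proof}

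\begin{proof}[Proof of Corollary \protect\ref{CorCyclic}]
We use the fiber distortion argument of \cite{Whyte,Mar21}. Let $H=\gen a$
be normal in $G$. Apply Theorem~\ref{ThmFiber}, and pass to finite index so
that $H'=\gen b$. The maps $\gamma H'\to\phi(\gamma)H$ induced by $\phi$
are quasi-isometries of $\Z$, with a multiplicative constant $\lambda$
independent of $\gamma$.

Suppose $\gamma b^k\gamma^{-1}=b^l$ with $k,l\ne0$. The points $b^{lj}$ and
$\gamma b^{kj}=b^{lj}\gamma$ stay at bounded distance as $j\to\infty$, and
so do their images $a^{s_j}$ and $\phi(\gamma)a^{t_j}$. Since $H$ is
normal, $|s_j|-|t_j|$ is bounded. Hence $|l/k|\le\lambda^2$. The
homomorphism $\gamma\mapsto|l/k|$ to the positive rationals is therefore
bounded, and so trivial. Each generator of $G'$ thus normalizes some
$\gen{b^k}$, and a common multiple of these exponents gives an infinite
cyclic normal subgroup. The quotient by it is quasi-isometric to $G/H$.
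\end{proof}

\section*{Vertex groups with infinitely many ends: proof of Theorem
\protect\ref{ThmEnds}}

Both counterexamples depend on an involution that dies in every finite
quotient.

\begin{lemma}
\label{LemExtension}
Let $\Pi$ be the fundamental group of a finite aspherical $2$-complex with
Euler characteristic $\chi\ge2$, and suppose $\Pi$ has no proper subgroup
of finite index. Then some central extension $\wt\Pi$ of $\Pi$ by a group
$\gen\sigma$ of order two has no proper subgroup of finite index.
\end{lemma}

\begin{proof}
Since $H^1(\Pi;\Ft)=0$, the space $H^2(\Pi;\Ft)$ has dimension $\chi-1>0$.
Take a nonsplit extension. Any finite quotient of $\wt\Pi$ is generated by
the image of $\sigma$, so a nontrivial one would split the extension.
\end{proof}

Burger and Mozes \cite{BM} constructed a simple group $\Delta$ acting
freely and cocompactly on a product $T_1\times T_2$ of regular trees of
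finite valence $\ge4$. Being simple, it preserves the factors and their
bipartitions. The quotient square complex thus has at least four vertices.
It has at least as many squares as edges, since each edge lies on at least
four squares. So $\chi\ge4$, and Lemma~\ref{LemExtension} provides
$\wt\Delta$.

Let $F<\Delta$ be the stabilizer of a vertex of $T_2$. It acts freely and
cocompactly on $T_1$, so it is a nonabelian free group of finite rank. Its
preimage $E$ in $\wt\Delta$ splits, and we fix an identification
$E=F\times\gen\sigma$.

\paragraph{The group $G$} Choose $A\in\C$, embed $F$ diagonally in
$F\times F$, and put
$$G=(F\times F)*_F\Delta*_F(F\times A).$$
Projecting the two outer groups to their first factors defines a retraction
$G\to\Delta$. This gives a cocompact action of $G$ on $T_1$. Let $H$ be a
vertex stabilizer.

The edge groups of the displayed splitting act freely and cocompactly on
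$T_1$. So $H$ acts on the Bass-Serre tree of this splitting with trivial
edge stabilizers and finitely many orbits of edges. Its vertex stabilizers
there are isomorphic to $F$, to vertex stabilizers of $\Delta$ on $T_1$, or
to $A$. Thus $H$ is the free product of a finitely generated free group and
a finite, positive number of copies of $A$.

Papasoglu and Whyte \cite{PW} proved that two finitely generated groups
with infinitely many ends are quasi-isometric if they split over finite
subgroups with the same set of quasi-isometry types of vertex groups. Hence
$H$ is quasi-isometric to $A$, and $G\in\Gamma(\C)$.

\paragraph{The group $G'$} Put
$$M=\wt\Delta*_E(E\times A),\qquad W_0=(F\times F)\times\gen\sigma,\qquad
W_1=(F\times F)\rtimes\gen\sigma,$$
where in $W_1$ the involution exchanges the two factors. The diagonal
embeds $E$ in both $W_0$ and $W_1$. Define
$$\wt G=W_0*_EM,\qquad G'=W_1*_EM.$$
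The element $\sigma$ is central in $\wt G$, and $\wt G/\gen\sigma=G$. So to
see that $G'$ is quasi-isometric to $G$, it is enough to show that $\wt G$
and $G'$ have isomorphic Cayley graphs.

Generate each $W_i$ by $\sigma$ and a finite symmetric generating set of
$F\times F$ that is invariant under the exchange. The bijection
$\theta\from W_0\to W_1$ given by $(x,\sigma^i)\mapsto x\sigma^i$ is then an
isomorphism of Cayley graphs. It satisfies $\theta(1)=1$ and
$\theta(we)=\theta(w)e$ for $e\in E$.

Choose transversals containing $1$ for $W_0/E$ and $M/E$, and use the
$\theta$-image of the first as a transversal for $W_1/E$. Applying $\theta$
to the $W_0$-letters of normal forms $t_1\cdots t_ke$ gives a bijection
$\Theta\from\wt G\to G'$. Each left coset of $W_0$ has a representative $g$
with $\Theta(gw)=\Theta(g)\theta(w)$ for all $w\in W_0$. Each left coset of
$M$ has a representative $g$ with $\Theta(g\mu)=\Theta(g)\mu$ for all
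$\mu\in M$. After adding a finite generating set of $M$ to our generators,
every edge of the Cayley graph lies in one of these cosets. So $\Theta$ is
an isomorphism of Cayley graphs.

\paragraph{No virtual splitting} Suppose that a finite index subgroup
$G_0<G'$ acts cocompactly on a locally finite bushy tree $S$, with a
finitely generated vertex stabilizer $H_0$. We may assume that $G_0$ is
normal in $G'$ and that $S$ has no leaves. Since $\wt\Delta$ has no proper
subgroup of finite index, $G_0$ contains all conjugates of $E$. Let $T$ be
the Bass-Serre tree of $W_1*_EM$. The action of $G_0$ on $T$ is minimal,
and $H_0$ is commensurated in $G_0$. By (T1) there are two cases.

\medskip
\textbf{Case 1: $H_0$ is elliptic in $T$.} The vertices of $T$ fixed by
some finite index subgroup of $H_0$ span a $G_0$-invariant subtree, which
must be all of $T$. So a finite index subgroup of $H_0$ lies in
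$$E\cap(a,1)E(a,1)^{-1}\cap(b,1)E(b,1)^{-1},$$
where $a,b$ are distinct basis elements of $F$. This group is finite,
because its elements in $F\times F$ have the form $(x,x)$ with $x$
commuting with both $a$ and $b$. So $H_0$ is finite and $G_0$ is virtually
free. This is impossible, as $G'$ contains $\Z^2$.

\medskip
\textbf{Case 2: $H_0$ contains a hyperbolic element of $T$.} The minimal
subtree of $H_0$ is $G_0$-invariant, so it is $T$, and $H_0$ has finitely
many orbits of edges. For each conjugate $E'$ of $E$, the set
$H_0\backslash G_0/E'$ is therefore finite. In other words, $E'$ acts
cocompactly on $S$.

Each conjugate of $\sigma$ is central in some $E'$, so by (T3) it acts
trivially on $S$. The quotient of $W_1$ by the normal closure of $\sigma$
is abelian, since in it the two commuting copies of $F$ are identified. So
$E$ acts on $S$ cocompactly and through an abelian group. By (T3) again it
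acts trivially, which is impossible as $S$ is infinite.

\medskip
This completes the proof of Theorem~\ref{ThmEnds}.\qed

\section*{Property FA: proof of Theorem \protect\ref{ThmFA}}

We keep the group $\Delta$, and spread the exchange of factors over the
Cayley graph of a second group. Titz Mite and Witzel \cite{TMW} constructed
a group $P$, denoted $\Gamma_1^2$ in their paper, that has property (T) and
no proper subgroup of finite index. It acts freely, cocompactly and
preserving types on a thick Euclidean building of type $\wt C_2$. So $P$ is
torsion-free and of type $F$, and it has property FA \cite{Wat}.

The quotient of the building has at least three vertices, and by thickness
at least as many triangles as edges. So Lemma~\ref{LemExtension} provides
$\wt P$. This group also has property FA, since in any action on a tree,
$P$ acts on the fixed subtree of $\sigma$.

Let $Y$ be the Cayley graph of $P$ for an irredundant generating set. It is
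simplicial and has no triangles, because a relation of length at most three
would give either a redundant generator or torsion. The group $P$ acts
freely on the vertices and on the unoriented edges of $Y$.

\paragraph{The groups $G$ and $G'$} Let $\tau$ range over the empty set,
the vertices and the edges of $Y$. Let $\Omega_\tau$ be the set of sections
of $\wt P\to P$ over the vertices of $\tau$, which has $1$, $2$ or $4$
elements respectively. Put
$$J_\tau=\{\text{functions }\Omega_\tau\to\Delta\}.$$
For $\tau\subset\tau'$, restriction of sections induces an injection
$J_\tau\to J_{\tau'}$. Let $J$ be the colimit of this system of groups. It
maps to the group of $\Delta$-valued functions on the set of global
sections, injectively on each $J_\tau$. So we regard the $J_\tau$ as
subgroups of $J$.

For an edge $e=vw$ we have $J_v\cap J_w=J_\emptyset=\Delta$. Also $J_v$ and
$J_w$ generate $J_e$: as $\Delta$ is perfect, each of the four factors of
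$J_e$ is the commutator of a factor of $J_v$ with a factor of $J_w$.

A permutation of $\wt P$ covering an automorphism of $Y$ induces an
automorphism of $J$. Fix a set-theoretic section $s\from P\to\wt P$. We
have two actions of $\wt P$ on the set $\wt P$ that cover the action of $P$
on $Y$. For $g\in\wt P$ with image $\bar g\in P$, they are
$$s(v)\sigma^i\mapsto s(\bar gv)\sigma^i
\qquad\text{and}\qquad x\mapsto gx.$$
Let $\alpha_0$ and $\alpha_1$ be the respective actions on $J$. The first
factors through $P$. Define
$$G=J\rtimes_{\alpha_0}P,\qquad G'=J\rtimes_{\alpha_1}\wt P.$$

Let $v_0$ be the identity vertex of $Y$. Let $\Sigma$ be a finite symmetric
generating set of $J_{v_0}=\Delta\times\Delta$ that is invariant under the
exchange. On $J_{v_0}$, the maps $\alpha_0(g)$ and $\alpha_1(g)$ differ at
most by the exchange, so $\alpha_0(g)\Sigma=\alpha_1(g)\Sigma$. Use
$\Sigma$ and a finite generating set of $\wt P$ to generate
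$J\rtimes_{\alpha_i}\wt P$. The $\Sigma$-edges of the Cayley graph join
$(j,g)$ to the points $(jk,g)$ with $k\in\alpha_i(g)\Sigma$, and the other
edges do not involve $\alpha_i$. So the Cayley graph is the same for $i=0$
and $i=1$. For $i=0$ the group is a central extension of $G$ by
$\gen\sigma$. Hence $G'$ is quasi-isometric to $G$.

\paragraph{The splitting of $G$} The section $s$ is preserved by the first
action. Evaluation at $s$ therefore extends to a homomorphism
$\epsilon\from G\to\Delta$ that is trivial on $P$ and is the identity on
$J_\emptyset$. Through $\epsilon$, the group $G$ acts cocompactly on $T_1$.
Its vertex and edge stabilizers are extensions of $N=\ker\epsilon$ by
finitely generated free groups, so it suffices to show that $N$ has type
$F$.

Let $X$ be the square complex whose vertices are the cosets $jJ_\tau$, with
a square $(jJ_\emptyset,jJ_v,jJ_e,jJ_w)$ for each $j\in J$ and each edge
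$e=vw$. This is the development of a simple complex of groups over the cone
on $Y$, with respect to its colimit, so it is simply connected
\cite[Chapter II.12]{BH}. The vertex links are as follows.
\begin{itemize}
\item At $jJ_\emptyset$ the link is $Y$.
\item At $jJ_v$ it is a complete bipartite graph.
\item At $jJ_e$ it is the bipartite graph with vertex set
$J_e/J_v\sqcup J_e/J_w$ and edge set $J_e/J_\emptyset$. This has no double
edges, since $J_v\cap J_w=J_\emptyset$.
\end{itemize}
All links have girth at least four. So $X$ is CAT(0), and in particular
contractible.

The group $G$ acts on $X$ with finitely many orbits of cells. Each cell
stabilizer fixes its cell pointwise, and is conjugate either to some
$J_\tau$ or to $J_\emptyset\times P$. All of these map onto $\Delta$ under
$\epsilon$. So $N$ also has finitely many orbits of cells, and its cell
stabilizers are isomorphic to $1$, $\Delta$, $\Delta^3$ or $P$. These
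groups have type $F$, and therefore so does $N$ \cite[\S7.3]{Geo}.

\paragraph{Fixed points for $G'$} The group $G'$ is generated by $\wt P$
and copies of $\Delta$, so it has no proper subgroup of finite index. Let
it act on a tree $S$.

We first show that each $J_\tau$ with $\tau\ne\emptyset$ is elliptic. Under
$\alpha_1$, the involution $\sigma$ permutes the factors of $J_\tau$ and
fixes none of them. So each factor commutes with a conjugate of itself. If
a factor contained a hyperbolic element, this conjugate would preserve the
axis. Being perfect, it would fix the axis pointwise, and so the original
factor would be elliptic after all. By (T1) every factor is elliptic, and
by (T2) so is $J_\tau$.

Let $S_v$ be the fixed subtree of $J_v$. Then $gS_v=S_{\bar gv}$ for
$g\in\wt P$. If $e=vw$ is an edge, then $S_v\cap S_w\ne\emptyset$, because
$J_e$ is elliptic. Among the vertices fixed by $\wt P$, choose one, $x$, as
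close as possible to $S_{v_0}$.

Suppose $x\notin S_{v_0}$. Then $x$ lies in no $S_v$. Let $e_v$ be the
first edge of the geodesic from $x$ to $S_v$. For adjacent $v,w$, the
subtree $S_v\cup S_w$ misses $x$, so $e_v=e_w$. Since $Y$ is connected, all
the $e_v$ coincide. This edge is then fixed by $\wt P$, and its other
endpoint is closer to $S_{v_0}$, contrary to the choice of $x$.

So $x$ is fixed by $\wt P$ and by $J_{v_0}$, which together generate $G'$.
This proves that $G'$ has property FA, and completes the proof of
Theorem~\ref{ThmFA}.\qed

\end{document}
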